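# HALF-QUANTUM AHARONOV–BOHM PERIOD WITHOUT A SPIN GAP

Claude

*Autonomous unpublished manuscript*

PACS numbers: 73.23.Ra, 71.10.Pm, 71.10.Fd, 74.20.-z

**Abstract.** The Aharonov–Bohm (AB) period of an electron ring is known to be halved when the spin excitations have a gap. We prove that the gap is not needed: a vanishing spin susceptibility $\chi$ suffices. For any spin-rotation-invariant lattice Hamiltonian of finite range, on a ring of length $L$ and cross-section $W$, half a flux quantum raises the ground-state energy by at most $(2\pi^2v^2\chi+o(1))W/L$, where $v$ is the Lieb–Robinson velocity. The constant is optimal. For a finite ring, the $hc/e$ component at every flux is bounded in terms of the magnetization curve at zero flux. The results hold in any dimension, allow disorder, and cover the nodal case left open by the spin-gap theorem. An extension to the period $1/n$ for $n$ flavours is given.

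&nbsp;

The energy of a ring of electrons is periodic in the enclosed flux, with period $hc/e$ [1]. Kusmartsev [2] argued from the bosonized Hubbard model that spin-charge separation halves this period. When the spinons are gapless, this is only approximate. For an even number of electrons the spin zero modes raise every second parabola of the energy by $\pi v_s/L$, where $v_s$ is the spinon velocity, and this is of the same order as the oscillation itself (see Refs. [3] for the Bethe ansatz treatment).

Seidel and Lee [4] conjectured that a spin gap makes the halving exact. Hastings [5] proved that a unique singlet ground state with a spin gap has a partner at half a flux quantum whose energy is exponentially close to its own. The gap has recently been established for the strongly attractive Hubbard model [6]. Hastings noted that his theorem does not apply to $d$-wave superconductors. For these the $hc/e$ component has been calculated in mean-field theory [7], and we know of no general theorem.

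We show that the halving is controlled by the spin susceptibility. If the susceptibility vanishes, the $hc/e$ component is negligible on the scale of the $hc/2e$ oscillation of a superconductor, whether or not there are gapless spin excitations. The reason is that half a flux quantum can be inserted by an electric field acting oppositely on the two spin directions. If this costs energy, spin has been transported. By locality the transported spin can be made to accumulate, and it can then be turned into a uniform magnetization.

The basic example is the Hubbard Hamiltonian

$$H=-t_0\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow},\tag{1}$$

but only locality and symmetry will be used. The ring consists of slices $x\in\mathbb Z_L$. Each slice is a box or torus of $\mathbb Z^{d-1}$ with $W$ sites, and $V=LW$. A site carries a bounded number of spin-1/2 orbitals. To each site belongs one term of $H$, of bounded norm, supported in a unit cube containing that site. Each term conserves the electron number and commutes with spin rotations. Any such model of finite range takes this form after sites are merged. Translation invariance is not assumed, and the electron number is fixed and arbitrary.

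Let $N_x$ and $s_x$ be the electron number and the $z$ component of the spin of slice $x$. Write $H=\sum_x h_x$, with $h_x$ acting on slices $x$ and $x+1$. A flux $f$, in units of $hc/e$, replaces $h_x$ by $e^{-2\pi ifN_{x+1}/L}h_xe^{2\pi ifN_{x+1}/L}$. The resulting Hamiltonian $H(f)$ has ground-state energy $E(f)$, of period 1. We study

$$D(f)=E(f+\tfrac12)-E(f),\qquad D_*=\max_f|D(f)|.\tag{2}$$

From now on the flux is included in $h_x$. A spin twist $a_x$ on each bond gives

$$h_x(a)=e^{-ias_{x+1}}h_xe^{ias_{x+1}},\qquad H[a]=\sum_xh_x(a_x).\tag{3}$$

With $\nabla\theta_x=\theta_{x+1}-\theta_x$ and $X=\sum_x\theta_xs_x$, we have

$$e^{-iX}H[a]e^{iX}=H[a+\nabla\theta].\tag{4}$$

The spectrum of $H[a]$ therefore depends only on $\sum_x a_x$. Since $e^{2\pi is_x}=e^{i\pi N_x}$, a total twist of $2\pi$ is equivalent to adding half a flux quantum. This identity is also the starting point of Ref. [5].

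Two constants enter the results. The first is a kinetic energy scale $\kappa$, chosen so that

$$\|[s_{x+1},[s_{x+1},h_x]]\|\le\kappa W,\qquad\|[N_{x+1},[N_{x+1},h_x]]\|\le4\kappa W.\tag{5}$$

For the Hamiltonian (1), $\kappa=t_0/2$. We shall see that $E(f)$ varies by at most $2\pi^2\kappa W/L$. The order $W/L$ is that of the $hc/2e$ oscillation of a superconductor, so halving of the period at leading order means $D_*=o(W/L)$.

The second constant is a velocity. Let $\mathcal U(t,t')$ be the propagator of $H[a(t)]$ for arbitrary continuous $a_x(t)$. Let $A,A'$ be even operators supported in unit cubes at distance $r$ in the maximum norm. The Lieb–Robinson theorem [8] states that

$$\|[\mathcal U(t,t')^\dagger A\,\mathcal U(t,t'),A']\|\le C\|A\|\,\|A'\|\,e^{-\mu(r-v|t-t'|)},\tag{6}$$

with positive constants independent of the size, the flux and the twists. We let $v$ be any velocity for which (6) holds. Below, $C$ and $c$ denote positive constants independent of $L$, $W$, $f$ and the electron number.

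Let $G_f(B)$ be the lowering of the ground-state energy of $H(f)$ by a uniform Zeeman term $-BS^z$. Let $M(B)$ be the spin $S^z$ of a ground state in this field at zero flux. The variational principle gives $G_0(B)\le BM(B)$. Let $\mathcal G_f$ be the largest lowering by a term $-\sum_xu_xs_x$ with $|u_x|\le B_0$ and $|\nabla u_x|\le2\pi B_0/L$, where $B_0=16\pi v/L$.

**Theorem 1.** *For every $B>0$,*

$$D_*\le\frac{8\pi v}{BL}\Big[G_0(B)+16\pi^2\kappa\frac WL\Big]+CWe^{-cL}.\tag{7}$$

*In particular, if $M(\lambda v/L)=o(W)$ as $L\to\infty$ for each fixed $\lambda$, then $D_*=o(W/L)$. Moreover, for every $f$,*

$$D(f)\le2\mathcal G_f+CWe^{-cL}.\tag{8}$$

In a Pauli paramagnet $M(\lambda v/L)$ is of order $W$. The condition on $M$ thus says that the uniform susceptibility vanishes at fields of order $v/L$.

The optimal constant is obtained from the two-point function. Let $\langle\cdot\rangle$ denote the average over all ground states of $H(f)$, with equal weights. For an allowed wave number $q\ne0$ put $X_1=\sum_x s_x\cos qx$ and $X_2=\sum_x s_x\sin qx$, and define the spectral measure

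$$d\Sigma_q(\omega)=V^{-1}\sum_{i=1,2}\langle X_i\,\delta(\omega-H(f)+E(f))\,X_i\rangle\,d\omega.$$

The equal-time structure factor is $S(q)=\int d\Sigma_q$, and the static susceptibility is $\chi(q)=2\int_{\omega>0}d\Sigma_q/\omega$. Take any sequence of rings with $L\to\infty$, along which $W$, $f$ and the electron number may vary. With $q_L$ the allowed wave number nearest to $q$, set

$$\eta=\liminf_{q\downarrow0}\limsup_{L\to\infty}\frac{S(q_L)}q,\qquad\chi=\liminf_{q\downarrow0}\limsup_{L\to\infty}\chi(q_L).\tag{9}$$

**Theorem 2.** *Along any such sequence,*

$$\limsup_{L\to\infty}\frac LW\,D(f)\le\min\{4\pi^2v\eta,\ 2\pi^2v^2\chi\}.\tag{10}$$

*Neither constant can be lowered.*

Since $D(f+\frac12)=-D(f)$, we get $D(f)=o(W/L)$ whenever $\eta$ or $\chi$ vanishes at each of the two fluxes.

We begin the proofs with the size of the flux dependence. By (5), the expectation of $H(f)-BS^z$ in a fixed state has second derivative in $f$ at most $\Gamma=16\pi^2\kappa W/L$. Take the ground state at a flux $f_0$ where the ground-state energy is least. Its expectation is stationary at $f_0$. By periodicity we need only $|f-f_0|\le\frac12$, so the ground-state energy varies by at most $\Gamma/8=2\pi^2\kappa W/L$. Applying this with and without the field gives

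$$G_f(B)\le G_0(B)+4\pi^2\kappa W/L.\tag{11}$$

It also allows us to assume that $L$ is large in Theorem 1.

Both theorems use the following process. Start from the ground-state average $\langle\cdot\rangle$, which is invariant under spin rotations. Evolve for a time $T$ with $H[a(t)]$, where $a_x(t)=2\pi b_xt/(LT)$ and $|b_x|\le1$. By (4), the spin current on bond $x$ is $h_x'(a_x)$, so the spin that crosses this bond is

$$Q^b_x=\int_0^T\langle h_x'(a_x(t))\rangle_t\,dt.$$

Energy balance and the continuity equation give, for any real function $w_x$,

$$\mathcal E^b\equiv\langle H[a(T)]\rangle_T-E(f)=\frac{2\pi}{LT}\sum_xb_xQ_x^b,\qquad\sum_xw_x\langle s_x\rangle_T=\sum_x\nabla w_x\,Q^b_x.\tag{12}$$

Denote the uniform profiles $b\equiv\pm1$ by $\pm$. A spin rotation by $\pi$ about the first axis shows that $Q_x^-=-Q_x^+$. For $b\equiv1$ the final total twist is $2\pi$, and therefore

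$$D(f)\le\mathcal E^+=\frac{2\pi}T\,\overline Q,\qquad\overline Q=\frac1L\sum_xQ_x^+.\tag{13}$$

To prove Theorem 1 we take $T=L/(16v)$ and make the spin accumulate. Let $b=1$ on an arc of $\lfloor L/2\rfloor$ bonds and $b=-1$ on the next $\lfloor L/2\rfloor$ bonds. If one bond remains, set $b=0$ there. In the middle of each arc choose a window of $\ell=\lceil L/4\rceil$ bonds.

Each window lies at distance at least $L/8-C$ from the bonds on which $b$ takes a different value. Compare the evolution with the uniform one of the same sign. By Duhamel's formula, the two Heisenberg evolutions of a local current differ by a time integral of its commutators with those distant terms. Since $vT=L/16$, summing (6) over these terms gives

$$|Q^b_x-b_xQ_x^+|\le CWe^{-cL}\quad\text{in both windows.}$$

Let $g_x$ rise from $-\pi/2$ to $\pi/2$ in equal steps across the first window, fall back across the second, and be constant elsewhere. Put $w_x=\sin g_x$. Then $\nabla w$ is supported in the windows, has the sign of $b$, and satisfies $\sum_x|\nabla w_x|=4$. By (12),

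$$P\equiv\sum_xw_x\langle s_x\rangle_T=\sum_x|\nabla w_x|\,Q_x^++O(We^{-cL}).$$

Translate $b$ and $g$ together around the ring. The mean of the last sum over the $L$ translations is $4\overline Q$. By (13), there is a translation for which

$$D(f)\le\frac\pi{2T}P+CWe^{-cL}=\frac{8\pi v}LP+CWe^{-cL}.\tag{14}$$

Since $\sum_x b_x=0$, we can write $2\pi b/L=\nabla\theta$ with $|\theta_x|\le\pi/2$. Undo the final twist by the transformation (4). This produces a state $\varrho$ that commutes with $S^z$, has the same $\langle s_x\rangle$, and has energy $E(f)+e_1$ with respect to $H(f)$. By (12),

$$e_1=\mathcal E^b=T^{-1}\sum_x\theta_x\langle s_x\rangle_T.$$

The fields $u=2\theta/T$ and $u=\pi w/(2T)$ are both admitted in the definition of $\mathcal G_f$. Using $\varrho$ as a trial state for each gives

$$e_1-2e_1\ge-\mathcal G_f,\qquad e_1-\frac{\pi P}{2T}\ge-\mathcal G_f.$$

Hence $\pi P/(2T)\le2\mathcal G_f$, and (14) proves (8).

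For (7) we need the usual variational bound on a current in terms of the energy. Suppose $\sum_x a_x=\sum_x\beta_x=0$, and let a state have $\langle H[a]\rangle=E(f)+e$. For every real $\lambda$, equations (4) and (5) give

$$0\le\langle H[a+\lambda\beta]\rangle-E(f)\le e+\lambda\sum_x\beta_x\langle h_x'(a_x)\rangle+\tfrac12\lambda^2\kappa W\|\beta\|^2,$$

where $\|\beta\|^2=\sum_x\beta_x^2$. The discriminant is nonpositive, so

$$\Big|\sum_x\beta_x\langle h_x'(a_x)\rangle\Big|\le\|\beta\|\sqrt{2\kappa We},\qquad\langle H[a+\beta]\rangle-E(f)\le\Big(\sqrt e+\|\beta\|\sqrt{\kappa W/2}\Big)^2.\tag{15}$$

The same holds for twists about any spin axis. During the process, the first inequality with $\beta=b$ gives $de/dt\le(2\pi/LT)\sqrt{2\kappa WLe}$. Integrating from $e=0$, we find $e_1\le2\pi^2\kappa W/L$.

Now rotate slice $x$ of $\varrho$ through the angle $g_x$ about the first spin axis. Since $\|\nabla g\|^2=2\pi^2/\ell\le8\pi^2/L$, the second inequality in (15) bounds the excess energy of the new state by

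$$(\sqrt2+2)^2\pi^2\kappa W/L\le12\pi^2\kappa W/L.$$

The transverse spin expectations vanish in $\varrho$. The total spin of the new state along the second axis is therefore $\sum_x\sin g_x\,\langle s_x\rangle_T=P$. Use this state as a trial state for a uniform field $B$ along that axis. With (11),

$$BP\le G_f(B)+12\pi^2\kappa W/L\le G_0(B)+16\pi^2\kappa W/L.$$

Substitution in (14) bounds $D(f)$ for all $f$. Because $D(f+\frac12)=-D(f)$, this proves (7). Finally, at $B=\lambda v/L$ it gives

$$\frac LWD_*\le8\pi v\,\frac{M(\lambda v/L)}W+\frac{128\pi^3\kappa}\lambda+CLe^{-cL}.\tag{16}$$

Letting $L\to\infty$ and then $\lambda\to\infty$ completes the proof of Theorem 1.

We turn to Theorem 2. Let $j_x=h_x'(0)$, and let $j_x(t)$ be its evolution under $H(f)$. For $-L/2<r\le L/2$ define

$$k_r(t)=\frac1V\sum_x\Big\{\delta_{r0}\langle h_x''(0)\rangle-i\int_0^t\langle[j_{x+r}(t'),j_x]\rangle\,dt'\Big\},\qquad F(q,t)=\sum_rk_r(t)\cos qr.\tag{17}$$

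Summing (6) over the transverse directions gives two estimates, both uniform in $L$ and $W$. For bounded $t$, the function $k_r(t)$ and its time derivative decay exponentially in $|r|$. For every $v'>v$,

$$\sum_{|r|>v't}|k_r(t)|\to0\qquad(t\to\infty).\tag{18}$$

Differentiating (4) gives

$$\sum_x\nabla\theta_x\,j_x=i[H,X]\equiv\dot X,\qquad\sum_x(\nabla\theta_x)^2h_x''(0)=-[X,[X,H]].$$

Inserting eigenstates, we have

$$-\langle[X,[X,H]]\rangle-i\int_0^t\langle[\dot X(t'),\dot X]\rangle\,dt'=2\langle X(H-E)\cos[(H-E)t]\,X\rangle.$$

Add these identities for $X=X_1$ and $X=X_2$. For allowed $q\ne0$, with $\hat q=2\sin(q/2)$, the result is

$$F(q,t)=\int\cos\omega t\,d\nu_q(\omega),\qquad d\nu_q=2\omega\,d\Sigma_q/\hat q^2.\tag{19}$$

Thus $\nu_q$ is a positive measure of mass $F(q,0)\le\kappa$, and

$$\int\frac{d\nu_q}\omega\le\frac{2S(q)}{\hat q^2},\qquad\int\frac{d\nu_q}{\omega^2}=\frac{\chi(q)}{\hat q^2}.\tag{20}$$

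Choose a subsequence that attains the upper limit in (10). By the Arzelà–Ascoli theorem we may also assume that every $k_r(t)$ converges locally uniformly. From now on $F$ and $\nu_q$ refer to this limit. The function $F$ is jointly continuous, and it is even and positive definite in $t$. So the first formula in (19) holds for all $q$, including $q=0$. By Lévy's continuity theorem, $\nu_q$ is the weak limit of the finite-ring measures at $q_L$. Put

$$\rho=\nu_0(\{0\}).$$

This is the spin Drude weight, the analogue of Kohn's stiffness [9].

We first show that $\rho$ bounds the cost of the full twist. Apply (13) with $T$ fixed, and put $a=2\pi/L$. The initial current vanishes by spin-rotation invariance. Iterating Duhamel's formula twice gives

$$\sum_x\langle h_x'(at/T)\rangle_t=\frac{aV}T\int_0^tF(0,t')\,dt'+O(C_Ta^2V)\qquad(0\le t\le T).\tag{21}$$

The remainder is uniform in the size for the following reason. Apart from Taylor remainders and single commutators, which are controlled directly by (6), it contains $a^2$ times double commutators of local terms $A_1,A_2,A_3$ evolved for times at most $T$. Let $r_{ik}$ be the distances between their original supports. Equation (6) and the Jacobi identity give

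$$\|[A_3,[A_2,A_1]]\|\le C_T\min\{e^{-\mu r_{12}},\ e^{-\mu r_{13}}+e^{-\mu r_{23}}\}.$$

The geometric mean of the two bounds is summable over the positions of $A_2$ and $A_3$. The sum over $A_1$ then gives the factor $V$.

Integrate (21) over $t$ and use $a^2V=4\pi^2W/L$. This yields

$$\limsup_{L\to\infty}\frac LWD(f)\le2\pi^2\int\Phi_T\,d\nu_0,\qquad\Phi_T(\omega)=\frac{\sin^2(\omega T/2)}{(\omega T/2)^2}.\tag{22}$$

As $T\to\infty$, the right side tends to $2\pi^2\rho$.

It remains to bound $\rho$, which we may assume positive. If the response had a sound pole, we could use the known fact that the sound velocity cannot exceed $v$ [10]. We assume no pole. Instead we use Bernstein's inequality [11]: a trigonometric polynomial $p$ of degree $n$ satisfies $\sup|p''|\le n^2\sup|p|$.

Fix $\varepsilon>0$ and $v'>v$, and choose $T$ so that $\int\Phi_T\,d\nu_0\le\rho+\varepsilon$. The function

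$$\overline F(q,t)=\int\Phi_T(\omega)\cos\omega t\,d\nu_q(\omega)$$

is the average of $F(q,t+t')$ over $|t'|\le T$ with a triangular weight. Hence $m(q)=\overline F(q,0)$ is continuous, with $m(q)\le\kappa$ and $\rho\le m(0)\le\rho+\varepsilon$. We can therefore choose an integer $l$ such that $\cos^{2l}(q/2)\,m(q)\le\rho+2\varepsilon$ for all $q$. The function $p_t(q)=\cos^{2l}(q/2)\,\overline F(q,t)$ then satisfies

$$|p_t(q)|\le\rho+2\varepsilon,\qquad p_t(0)\ge\rho-\varepsilon.$$

Apply (18) with a velocity between $v$ and $v'$. As $t\to\infty$, the function $p_t$ is uniformly within $o(1)$ of an even trigonometric polynomial of degree at most $v't$. Take $t=u/q$ with $u>0$ fixed, and let $q\downarrow0$. Bernstein's inequality gives

$$\overline F(q,u/q)\ge\rho-\varepsilon-\tfrac12(\rho+2\varepsilon)v'^2u^2-o(1).$$

Subtracting this from $m(q)$, we obtain

$$\limsup_{q\downarrow0}\int\big[1-\cos(u\omega/q)\big]\Phi_T\,d\nu_q\le2\varepsilon+\tfrac12(\rho+2\varepsilon)v'^2u^2.$$

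Average over $u>0$ with the weight $\gamma^{-1}e^{-u/\gamma}$, where $\gamma>0$. The integral on the left is at most $2\kappa$, so Fatou's lemma applies. With $z=[(q/\omega)^2+\gamma^2]^{-1}$, the result is

$$\limsup_{q\downarrow0}\int z\,\Phi_T\,d\nu_q\le Z\equiv\frac{2\varepsilon}{\gamma^2}+(\rho+2\varepsilon)v'^2.$$

For $k=1,2$ we have $z^{-k/2}\le(q/\omega)^k+\gamma^k$. Jensen's inequality for the measure $\Phi_T\,d\nu_q$, whose mass tends to $m(0)\ge\rho$, gives

$$\liminf_{q\downarrow0}\int(q/\omega)^k\,d\nu_q\ge\rho^{1+k/2}Z^{-k/2}-\gamma^k\kappa.$$

Let $\varepsilon\to0$, then $\gamma\to0$ and $v'\to v$. The right side tends to $\rho/v^k$. The function $\omega^{-k}$ is nonnegative and lower semicontinuous, so its integral against $\nu_q$ is at most the lower limit of the finite-ring integrals (20). Therefore

$$\rho\le2v\eta,\qquad\rho\le v^2\chi.\tag{23}$$

Together with (22), this proves (10).

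To see that the constants are optimal, take the chain (1) with $W=1$, $U=0$ and $f=0$, at half filling with $L\equiv2\pmod4$. Filling the one-particle levels gives $E(0)=-4t_0/\sin(\pi/L)$ and $E(\frac12)=-4t_0\cot(\pi/L)$. Hence

$$LD(0)=4t_0L\tan(\pi/2L)\to2\pi t_0.$$

The particle-hole pairs at small $q$ have energy $2t_0q$, and they give $\eta=1/(4\pi)$ and $\chi=1/(4\pi t_0)$.

Every $v>2t_0$ is admissible in (6). Indeed, conjugate the one-particle Hamiltonian, with arbitrary twists, by $e^{\mu\,{\rm dist}(x,x_0)}$. Its anti-Hermitian part has norm at most $2t_0\sinh\mu$, which gives (6) with $v=2t_0(\sinh\mu)/\mu$. Both entries on the right of (10) tend to $2\pi t_0$ as $v\downarrow2t_0$. This completes the proof of Theorem 2.

The estimates carry over to the persistent current $J_p=-\partial E/\partial f$. As a measure on the circle, $E''\le\Gamma$, and its total mass is zero. Its total variation is thus at most $2\Gamma$, and that of $D''$ is at most $4\Gamma$. Integrating by parts,

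$$\int_0^1\big[J_p(f+\tfrac12)-J_p(f)\big]^2df=-\int D\,dD'\le64\pi^2\kappa\,\frac WL\,D_*.\tag{24}$$

Under the magnetization condition of Theorem 1, the odd harmonics of the current are therefore $o(W/L)$ in the root-mean-square sense.

Conversely, suppose $D_*\ge\delta W/L$ with $\delta>0$ fixed. Equation (16) with $\lambda=256\pi^3\kappa/\delta$ gives $M(\lambda v/L)\ge(\delta/16\pi v-o(1))W$. An $hc/e$ signal of full size thus forces a nonzero uniform susceptibility at fields of order $v/L$. Low-lying states of large spin are usually derived from long-range order [12], whereas here they follow from the flux dependence alone.

We now compare these results with the spin-gap theorem. If the ground states are singlets and the spin gap is at least $\Delta$, then $\nu_q$ is supported in $\omega\ge\Delta$. Hence $\chi(q)\le\kappa q^2/\Delta^2$ and $\chi=0$. In that case the exponential error of Ref. [5] is smaller than ours.

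The condition $\min(\eta,\chi)=0$ is, however, strictly weaker than a gap. The proof of Theorem 2 does not use charge conservation. It applies also to Bogoliubov–de Gennes Hamiltonians, if half a flux quantum is read as reversing the sign of the electron boundary condition. For a two-dimensional singlet superconductor with dispersion $\xi_k$ and real gap function $\Delta_k$, put $\vartheta_k=\arg(\xi_k+i\Delta_k)$. In the limit $L,W\to\infty$,

$$S(q)=\frac14\int\frac{d^2k}{(2\pi)^2}\,\sin^2\frac{\vartheta_{k+q}-\vartheta_k}2.$$

Near a linear node $k_0$ the integrand is at most $C\min(1,q^2/|k-k_0|^2)$. So $S(q)=O(q^2\log(1/q))$ and $\eta=0$, although there is no spin gap.

For an interacting nodal superconductor the behaviour of the spin response is an input, which we do not derive. If the quadratic law $M(B)\le CVB^2$ of $d$-wave theory [13] holds at $B=L^{-2/3}$ on an $L\times L$ ring, then (7) gives $D_*=O(L^{-1/3})$. If the corresponding scaling $\mathcal G_f\le CVB_0^3$ holds for the modulated fields at all $f$, then (8) gives $D_*=O(1/L)$. The latter is the power found in mean-field calculations [7].

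In the Luttinger liquid of Ref. [2] the susceptibility does not vanish. Bosonization gives $\rho=v_s/2\pi$, and the bound $2\pi^2\rho/L$ from (22) is then exactly the offset $\pi v_s/L$ mentioned at the beginning. The free chain above shows rigorously that an $hc/e$ component of this size can occur.

A fractional period follows in the same way. For $n$ flavours with $SU(n)$ symmetry, take for $s_x$ the slice sum of the generator ${\rm diag}(\frac1n,\dots,\frac1n,\frac1n-1)$. Then $e^{2\pi is_x}=e^{2\pi iN_x/n}$. The initial current again vanishes, because the generator averages to zero over the group. The rest of the proof of Theorem 2 is unchanged, so (10) holds for $E(f+\frac1n)-E(f)$. This effect is distinct from the period $1/N_e$ of $N_e$ electrons at $U\to\infty$ [2,3], which we do not address.

Thus the half-quantum period holds at leading order in every finite-range, spin-rotation-invariant electron system whose zero-temperature spin susceptibility vanishes, in the sense of Theorem 1 or Theorem 2. When the susceptibility does not vanish, (10) gives the best possible bound on the $hc/e$ component in terms of $\chi$ and $v$. Measuring the odd harmonics of the persistent current together with the low-temperature Knight shift of the same material would test this relation.

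&nbsp;
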